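\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Hyperoctahedral categories of linear relations]{The combinatorics of hyperoctahedral categories of linear relations}
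\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raum and Weber parametrised the categories of partitions containing the pair positioner by invariant normal subgroups of $\Z_2^{*\infty}$. We regard partitions as linear relations over an arbitrary field and extend their bijection to all categories of linear relations containing the pair positioner. For relations containing the constant vectors, we then weaken the hypothesis to the presence of the four block and obtain a complete classification. It consists of eight exceptional categories, explicit series attached to trees, and three kinds of families parametrised by normal subgroups, two of which do not occur for partitions. Over $\F_q$, these categories describe quantum groups between $AGL_n(\F_q)$ and $H_{q^n}^+$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\F$ be a field. A partition of $n$ points is determined by the space of all $x\in\F^n$ which are constant on its blocks, and the usual operations on partitions make sense for arbitrary subspaces of $\F^n$. This leads from categories of partitions to \emph{categories of linear relations}, the subject of this article. We call a relation \emph{unital} if it contains the constant vectors, as every partition does.

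Banica and Speicher \cite{BS} used categories of partitions to define easy quantum groups. After the work in \cite{BS}, \cite{BCS} and \cite{We}, the categories which remained to be classified all contained the four block. Raum and Weber \cite[Theorem 3.7]{RW14} proved that those containing the \emph{pair positioner} correspond bijectively to the normal subgroups of $\Z_2^{*\infty}$ which are invariant under identifications of letters. They described the associated quantum groups in \cite{RW15}, and they showed in \cite{RW16} that the remaining categories form a single series. Their correspondence was extended to skew categories of partitions by Maa\ss en \cite{Ma} and to graph categories by Gromada \cite{Gr}.

Linear relations over $\F_q$ play the same role for $GL_n(\F_q)$ as partitions do for $S_n$, see Knop \cite{Kn}. The unital ones belong in this way to the affine group $AGL_n(\F_q)$. Flake and Mader \cite{FM} recently introduced group-theoretical subcategories of Knop's categories and studied their abelian envelopes. These subcategories are by definition closed under passing to subrelations. We make no such assumption, and we prove two classification results, both for arbitrary fields.

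Firstly, we classify \emph{all categories of linear relations containing the pair positioner} (Corollary \ref{CorPositioner}). Each is given by a semigroup from an explicit list and a normal subgroup of a free product of copies of $\Z_2$ which is invariant under this semigroup. The theorem of Raum and Weber is the first entry of the list.

Secondly, we remove the pair positioner from the hypothesis. Our main result, Theorem \ref{ThMain}, lists \emph{all categories of unital relations containing the four block}. With $K$ running through the subfields of $\F$ and an extra symbol $\F_1$, they are:
\begin{itemize}
\item eight exceptional categories;
\item a series $\cT_{K,m}$, $0\leq m\leq\infty$, for every $K$;
\item an untwisted family and a split family for every $K$, and a twisted family for every element of order two in $\F^\times/K^\times$. Each family is isomorphic to a lattice of invariant normal subgroups and is uncountable.
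\end{itemize}
Partitions account for three of the exceptional categories, one series and one family. Thus both \cite{RW14} and the hyperoctahedral classification of \cite{RW16} are special cases. Neither is used in the proof. We do not classify the categories without the four block, nor the non-unital categories without the pair positioner.

The passage from labelled diagrams to group elements is the idea of \cite{RW14}, and the partitions $\pi_k$ in Section \ref{SectTrees} come from \cite{RW16}. Our additional tool is the space of differences between neighbouring coordinates. The four block allows us to isolate its vectors of minimal support, and one or two such vectors suffice to produce each of the generators we need.

Section \ref{SectCat} introduces categories of linear relations. In Section \ref{SectGT} we define the group-theoretical ones, and Section \ref{SectGroups} describes them by normal subgroups. Differences are studied in Section \ref{SectCircuits}, and the classification is completed in Section \ref{SectTrees}. The last section translates it to quantum groups.

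\section{Categories of linear relations}\label{SectCat}

A \emph{relation} with $k$ upper and $l$ lower points is a subspace $R\subset\F^k\oplus\F^l$. The \emph{tensor product} of relations is their direct sum, the \emph{involution} $R^*$ exchanges the two rows, and the \emph{composition} is
\[SR=\{(x,z)\mid (x,y)\in R\text{ and }(y,z)\in S\text{ for some }y\}.\]
A \emph{category} is a set of relations which is closed under these operations and contains the identity partition and the pair partition. On partitions, these are the operations of \cite{BS}. We denote the categories of all partitions and of noncrossing partitions by $P$ and $NC$. A category is \emph{unital} if all its members are.

As for partitions, points can be rotated from one row to the other. A category is therefore the same as a set of subspaces $R\subset\F^n$, $n\geq0$, which contains the pair and is closed under tensor products, cyclic rotation, reflection and \emph{contraction}. The latter imposes $x_i=x_{i+1}$ and then deletes both coordinates. Relations have only lower points unless stated otherwise.

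We write relations as words whose letters are linear forms in free variables. Thus $aa$ is the pair, $ab$ the double singleton, $aaaa$ the four block and $abab$ the crossing. The reverse of a word $u$ is $\bar u$. By $u\to v$ we mean the relation with upper row $u$ and lower row $v$, which is a rotation of $v\bar u$. To \emph{apply} it is to compose with it on some consecutive points. In a category containing the four block we can \emph{triple} a letter by $a\to aaa$, and we can \emph{merge} two neighbouring points, that is, impose $x_i=x_{i+1}$ without deleting them.

For $R\subset\F^n$, the \emph{gap} $i\in\Z/n$ is the place between the points $i$ and $i+1$. We put
\[(dx)_i=x_{i+1}-x_i,\qquad D(R)=\{dx\mid x\in R\}.\]
Then $R\mapsto D(R)$ is a bijection from unital relations onto spaces of vectors with sum zero. A gap is \emph{null} if $D(R)$ vanishes there. For unital relations, the operations take the following form.
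\begin{itemize}
\item[(T)] The vectors of $D(R\otimes R')$ arise from $d\in D(R)$ and $d'\in D(R')$ by keeping all entries except $d_0,d_0'$, and putting any two numbers with sum $d_0+d_0'$ at the two gaps where $R$ and $R'$ meet.
\item[(C)] Merging at the gap $i$ imposes $d_i=0$. Contraction at $i$ moreover deletes this gap and fuses the gaps $i-1$ and $i+1$, adding their entries.
\end{itemize}
For even $n$, let $\beta(x)=(dx)_1+(dx)_3+\dots+(dx)_{n-1}$. A relation is \emph{balanced} if its length is even and $\beta$ vanishes on it. The balanced relations form a category. A unital relation of even length is \emph{split} if $D(R)$ is the sum of a space supported on the even gaps and a space supported on the odd gaps. Split relations are balanced. Note also that a unital category with a member of odd length contains the singleton, by contraction.

\begin{definition}
The \emph{double} of $R$ is $R^{(2)}=\{(x_1,x_1,\dots,x_n,x_n)\mid x\in R\}$. If $\cC$ contains the four block, its \emph{local category} is $\cC_\loc=\{R\mid R^{(2)}\in\cC\}$.
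\end{definition}

Doubling respects the operations, so $\cC_\loc$ is a category. It contains all one-block partitions and hence $NC$. It contains $P$ if and only if $aabbaabb\in\cC$.

For a subfield $K\subset\F$, let $L_K$ be the category of relations defined by equations with coefficients in $K$, and let $U_K$ consist of its unital members. For a subgroup $H\subset\F^\times$, let $P_H$ be the category of relations defined by equations $x_i=0$ and $x_i=hx_j$ with $h\in H$. Statements like the next one are familiar from the theory of clones \cite{Sz}. We include a proof.

\begin{lemma}\label{LemClones}
The categories containing $P$ are $P$, $P_H$, $U_K$ and $L_K$.
\end{lemma}
\begin{proof}
Inside a category $\cL\supseteq P$ we can permute, identify, add and forget variables, and we can intersect relations. A relation is cut out by the equations of minimal support which it satisfies, and each of these describes one of its projections. So $\cL$ is determined by the single equations it contains. An equation with nonzero coefficient sum yields $x=0$ when all variables are identified. Hence $\cL$ is $P$ or some $P_H$ if no equation in $\cL$ involves three or more variables.

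Otherwise, let $\sum c_ix_i=0$ be any equation in $\cL$ with $c_1c_2c_3\neq0$. Take two copies which share $x_3,x_4,\dots$ and forget these variables. This gives
\begin{equation}\label{EqTwo}
c_1(x_1-x_1')+c_2(x_2-x_2')=0.
\end{equation}
Two copies of \eqref{EqTwo} sharing $x_2,x_2'$ give $w=x-y+z$. It follows that
\[K=\{s\in\F\mid \text{the equation }z=x+s(y-x)\text{ is in }\cL\}\]
is closed under differences. It contains $0,1$ and is closed under products and inverses, so it is a field. Combining these equations gives $U_K\subset\cL$, and even $L_K\subset\cL$ if $x=0$ is in $\cL$.

Putting $x_1'=x_2'$ in \eqref{EqTwo} shows that $c_2/c_1\in K$. Thus all equations of $\cL$ in at least three variables are defined over $K$. If $y=hx$ is in $\cL$ with $h\neq1$, then $x=0$, sums and differences are available, and so $h\in K$. Therefore $\cL$ is $U_K$ or $L_K$.
\end{proof}

We write $U_{\F_1}=P$ and $\F_1^\times=\{1\}$. In the notation $U_K$, the letter $K$ will denote a subfield or the symbol $\F_1$. The unital categories containing $P$ are then exactly the $U_K$.

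\begin{remark}\label{RemScale}
Let $s\in\F^\times$ and $y'=x+s(y-x)$. The relation $xyy'$ is in $U_K$ if and only if $s\in K^\times$. In that case, a category with local category $U_K$ contains $yyx\to y'y'x$. Indeed, triple $x$, apply the double of $yx\to y'x$, and contract.
\end{remark}

\section{Group-theoretical categories of linear relations}\label{SectGT}

The pair positioner moves a pair of equal letters past another letter. A linear relation may change the pair on the way.

\begin{definition}
The \emph{positioners} are the relations
\begin{align*}
Q_t&:\ xyy\to y'y'x, && y'=x+t(y-x),\quad t\in\F^\times,\\
Q_\infty&:\ abyy\to y'y'ab, && y'=a-b+y.
\end{align*}
\end{definition}

Up to rotation, $Q_1$ is the pair positioner of \cite{RW14}. The rotated words $y'y'xyyx$ and $y'y'abyyba$ have the following differences, starting at the gap $1$:
\begin{equation}\label{EqQ}
Q_t:\ (0,-t\delta,\delta,0,-\delta,t\delta),\qquad
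Q_\infty:\ (0,-\delta,\epsilon,\delta,0,-\delta,-\epsilon,\delta).
\end{equation}
In particular, $Q_{1/t}$ is a rotation of $Q_t$. Every positioner generates the four block: contract at the gap $3$, and for $Q_\infty$ remove the remaining pair $aa$. It also generates $xxyy\to yyxx$, either by applying $Q_t$ and then $Q_{1/t}$, or by merging $a$ and $b$ in $Q_\infty$. So Lemma \ref{LemClones} applies to the local category of any category containing a positioner.

Each positioner comes with its own coordinates. For $t\in\F^\times$, let $\sigma_t$ be the linear bijection of $\F^n$ which keeps $x_1$ and, for $1\leq i<n$, multiplies $x_{i+1}-x_i$ by $t$ if $i$ is odd and by $1$ if $i$ is even. We put
\[\cS(\cL,t)=\{R\mid\sigma_t(R)\in\cL\}.\]
The \emph{heights} of $x\in\F^n$ are defined by $h_0=0$ and $x_i=h_{i-1}+h_i$. They satisfy
\begin{equation}\label{EqHeight}
h_{i+1}-h_{i-1}=(dx)_i.
\end{equation}
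Let $\cS(U_K,\infty)$ consist of the relations
\[R(S_0,S_1)=\{(h_{i-1}+h_i)_{1\leq i\leq n}\mid (h_0,h_2,\dots)\in S_0,\ (h_1,h_3,\dots)\in S_1\}\]
with $S_0,S_1\in U_K$. Since $S_0$ and $S_1$ are unital, it does not matter whether we require $h_0=0$ here.

\begin{definition}\label{DefType}
A \emph{type} is a pair $\tau=(\cL,t)$ of one of three kinds.
\begin{itemize}
\item[(a)] \emph{Untwisted:} $\cL$ is one of the categories in Lemma \ref{LemClones} and $t=1$.
\item[(b)] \emph{Twisted:} $\cL=U_K$ and $t\in\F^\times$ has order two modulo $K^\times$. We fix one $t$ in each such coset.
\item[(c)] \emph{Split:} $\cL=U_K$ and $t=\infty$.
\end{itemize}
We put $\cM_\tau=\cL$ in case (a). In the other cases, $\cM_\tau$ is the set of balanced members of $\cS(\tau)$.
\end{definition}

\begin{lemma}\label{LemMax}
For every type $\tau=(\cL,t)$, the set $\cM_\tau$ is a category which contains $Q_t$ and has local category $\cL$. If $\cL=U_K$ and $s\in\F^\times$, then $Q_s\in\cM_\tau$ if and only if $t\neq\infty$ and $s\in tK^\times$.
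\end{lemma}
\begin{proof}
The untwisted case is clear. Let $\tau$ be twisted. On a balanced unital relation, $\sigma_t$ multiplies the odd entries of $D(R)$ by $t$ and keeps all even entries. By (T) and (C), it commutes with tensor products and with contractions at the gaps $1,\dots,n-1$. It also commutes with reflection. Rotation by one point exchanges the parities. On subspaces, multiplying the even entries by $t$ is the same as multiplying the odd entries by $t$ and then by $t^{-2}\in K^\times$, and the second step does not affect membership in $U_K$. So $\cM_\tau$ is a category. Finally, $\sigma_t$ fixes all doubles and maps $Q_s$ to $Q_{s/t}$, by \eqref{EqQ}.

Let $\tau$ be split. A relation $R(S_0,S_1)$ of even length is balanced if and only if $h_n=h_0$ on $S_0$. The heights are then indexed by $\Z/n$, and rotation exchanges the roles of $S_0$ and $S_1$. Reflection reverses the heights. Contraction at $i$ identifies $h_{i-1}$ with $h_{i+1}$ and forgets $h_i$. The tensor product concatenates two sequences of heights with a common $h_0$. All these operations preserve $U_K$. The heights of $Q_\infty$ are $0,y',0,a,b-a,y',b-a,a$, so it is given by two partitions. The double of $S$ has constant even heights and $S_1=S$. Lastly, the members of $\cM_\tau$ are split by \eqref{EqHeight}, whereas $Q_s$ is not.
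\end{proof}

\begin{definition}
A category $\cC$ is \emph{group-theoretical of type} $\tau=(\cL,t)$ if $Q_t\in\cC$, $\cC_\loc=\cL$ and $\cC\subset\cM_\tau$.
\end{definition}

The type is unique by Lemma \ref{LemMax}. The next lemma replaces the joining of blocks in \cite{RW14}. We write $e_R=\{(x,x)\mid x\in R\}\subset\F^n\oplus\F^n$, so that $e_RR'=R\cap R'$.

\begin{lemma}\label{LemTransport}
Let $\cC$ be a category containing $Q_t$, unital if $t\neq1$, and let $\cL=\cC_\loc$.
\begin{itemize}
\item[(a)] If $R\in\cS(\cL,t)$, then $e_R\in\cC$.
\item[(b)] If $R\in\cC$, and if $t\neq\infty$ or $R$ is split, then $R\in\cS(\cL,t)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $t\neq\infty$. Put $t_i=t$ for odd $i$ and $t_i=t^{-1}$ for even $i$. Moving a pair $yy$ to the left past $x_i$ by $Q_{t_i}$ replaces $y$ by $\theta_i(y)=x_i+t_i(y-x_i)$. For $i=1,\dots,n$ in turn, triple $x_i$ and move the new pair to the left of $x_1$. It arrives as $z_i=\theta_1\cdots\theta_{i-1}(x_i)$. Since $\theta_i$ fixes $x_i$, we have $z_{i+1}-z_i=t_1\cdots t_i(x_{i+1}-x_i)$. Thus $\cC$ contains
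\[x_1\dots x_n\to z_1z_1\dots z_nz_n\,x_1\dots x_n,\qquad z=\sigma_t(x).\]
For (a), apply the involution of $\sigma_t(R)^{(2)}$ to the first $2n$ lower points. For (b), compose with $R$ and apply $R^*$ to the last $n$ lower points. This leaves $\sigma_t(R)^{(2)}$.

Let $t=\infty$. Triple the letters $x_1,x_3,\dots$ and move the new pairs to the left of $x_1$ by $Q_\infty$. They arrive as the alternating sums $h_1,h_3,\dots$. Next triple $x_1,x_2,x_4,\dots$ and move the new pairs to the gap $1$. They arrive as $h_1+h_0,h_1+h_2,h_1+h_4,\dots$. Applying the involutions of $S_1^{(2)}$ and $S_0^{(2)}$ to these two lists gives $e_{R(S_0,S_1)}$, which proves (a).

For $R\in\cC$, we create just one of the lists and apply $R^*$ to the original points, after a rotation if necessary. This shows that the spaces $S_1$ and $S_0$ of values taken by the two lists on $R$ are in $\cL$. By \eqref{EqHeight}, the lists record the even and the odd entries of $dx$ respectively, up to constants. If $R$ is split, these vary independently, and so $R=R(S_0,S_1)$.
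\end{proof}

\begin{proposition}\label{PropTypes}
A category $\cC$ is group-theoretical in each of the following cases.
\begin{itemize}
\item[(a)] It contains $Q_1$. The type is then untwisted.
\item[(b)] It is unital and contains $Q_t$ for some $t\in\F^\times$.
\item[(c)] It contains $Q_\infty$ and all its members are split.
\end{itemize}
\end{proposition}
\begin{proof}
Cases (a) and (c) follow from Lemma \ref{LemTransport}(b). In case (b), let $\cC_\loc=U_K$ and assume $Q_1\notin\cC$. By Remark \ref{RemScale} we have $Q_{st}\in\cC$ for all $s\in K^\times$. So $t\notin K^\times$, and we may change $t$ within its coset. Applying $Q_t$ twice to $xxyy$ shows that $t^2\in K^\times$. By Lemma \ref{LemTransport}(b), it remains to prove that all members of $\cC$ are balanced.

Suppose that $R\in\cC$ is not. We may assume that its length $n$ is even, since otherwise we can replace $R$ by the double singleton. With the notation of the previous proof,
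\begin{equation}\label{EqHolonomy}
\theta_1\cdots\theta_n(y)=y+(t-1)\beta(x).
\end{equation}
Put the noncrossing partition $zz\,yy\,yy\,yy\,zz$ to the right of $R$. Move its first two pairs across $R$ in this way, move the third with $t^{-1}$ in place of $t$, and remove $R$ by applying $R^*$. We find that $U_K$ contains the relation
\[\bigl(z+(t-1)\beta,\ \ y+(t-1)\beta,\ \ y+(t^{-1}-1)\beta,\ \ y,\ \ z\bigr)\]
with free $y,z,\beta$. It is not a partition, so $K$ is a field. The three middle coordinates give $-t=(t-1)/(t^{-1}-1)\in K$, a contradiction.
\end{proof}

\section{Associating groups to group-theoretical categories}\label{SectGroups}

Let $V$ be an $\F$-vector space of countably infinite dimension, and let $\Z_2^{*V}$ be the free product of copies of $\Z_2$ indexed by the set $V$. A word $w\in V^n$ defines an element $[w]\in\Z_2^{*V}$. It is a \emph{labelling} of $R\subset\F^n$ if it lies in $R_V=R\otimes_\F V$, or equivalently if $\phi(w)\in R$ for all linear forms $\phi$ on $V$. A labelling is \emph{generic} if every element of $R$ is of the form $\phi(w)$. Generic labellings exist, and a generic labelling of $R$ labels $R'$ if and only if $R\subset R'$. Since $\otimes_\F V$ is exact, passing to $R_V$ commutes with the category operations.

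\begin{definition}
For a category $\cC$, we put $N(\cC)=\{[w]\mid w\in R_V,\ R\in\cC\}$.
\end{definition}

\begin{lemma}\label{LemNormal}
The set $N(\cC)$ is a normal subgroup of $\Z_2^{*V}$. Every word $w$ with $[w]\in N(\cC)$ labels a member of $\cC$.
\end{lemma}
\begin{proof}
The set of labellings of members of $\cC$ is closed under deleting a subword $vv$, by contraction, and under inserting one, by composition with a pair. This proves the second assertion. The set is also closed under concatenation, reversal and rotation, which proves the first.
\end{proof}

Let $\Sigma(\cL)$ be the following semigroup of maps $V\to V$.
\begin{center}
\begin{tabular}{c|l}
$\cL$ & $\Sigma(\cL)$\\ \hline
$P$ & all maps\\
$P_H$ & the $H$-equivariant maps fixing $0$\\
$U_K$, $K$ a field & the $K$-affine maps\\
$L_K$ & the $K$-linear maps
\end{tabular}
\end{center}
It acts on words letter by letter.

\begin{definition}
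Let $\tau=(\cL,t)$ be a type. If $t\neq\infty$, the \emph{substitutions} of $\tau$ are the maps $w\mapsto\sigma_t^{-1}f\sigma_t(w)$ with $f\in\Sigma(\cL)$. If $t=\infty$, a substitution applies some $f\in\Sigma(\cL)$ to the even heights of $w$ and some $g\in\Sigma(\cL)$ to the odd heights, and then forms the sums of consecutive heights.

A normal subgroup $N$ of $\Z_2^{*V}$ is \emph{$\tau$-admissible} if the set of words $w$ with $[w]\in N$ is stable under all substitutions and, in case $t\neq1$, consists of words of even length with $\beta(w)=0$.
\end{definition}

For untwisted types, this simply means that $N$ is $\Sigma(\cL)$-invariant.

\begin{lemma}\label{LemOrbit}
If $R\in\cS(\tau)$, then $R_V$ is stable under substitutions. For every word $w$, the set of its images under all substitutions contains $w$ and equals $R_V$ for some $R\in\cS(\tau)$.
\end{lemma}
\begin{proof}
Let $t=1$. The maps in $\Sigma(\cL)$ preserve the equations defining the members of $\cL$. Let $R$ be cut out by all such equations satisfied by $w$. If $w'\in R_V$, then $w_i\mapsto w_i'$ extends to a map of the required kind. Indeed, the equations say precisely that it is well defined on the set of letters, on their $H$-orbits together with $0$, on their $K$-affine span, or on their $K$-span, respectively. From there it extends to $V$. For the other types, apply this to $\sigma_t(w)$, or to the two lists of heights.
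\end{proof}

\begin{theorem}\label{ThGroups}
For every type $\tau$, the map $\cC\mapsto N(\cC)$ is a lattice isomorphism from the group-theoretical categories of type $\tau$ onto the $\tau$-admissible normal subgroups of $\Z_2^{*V}$. Its inverse maps $N$ to
\[\cC_N=\{R\in\cM_\tau\mid [w]\in N\text{ for all }w\in R_V\}.\]
\end{theorem}
\begin{proof}
Let $\cC$ be of type $\tau=(\cL,t)$. Then $N(\cC)$ is admissible by Lemmas \ref{LemNormal} and \ref{LemOrbit}, and $\cC\subset\cC_{N(\cC)}$. Conversely, let $w$ be a generic labelling of $R\in\cC_{N(\cC)}$. By Lemma \ref{LemNormal} it labels some $R'\in\cC$, so that $R\subset R'$. Lemma \ref{LemTransport}(a) gives $R=e_RR'\in\cC$.

Now let $N$ be admissible. The category operations multiply, conjugate, invert or preserve the elements $[w]$, so $\cC_N$ is a category. It contains $Q_t$ and the doubles of the members of $\cL$, since all their labellings represent the neutral element. Hence it is of type $\tau$, and $N(\cC_N)\subset N$. Given $[w]\in N$, take $R$ as in Lemma \ref{LemOrbit}. All labellings of $R$ represent elements of $N$. In particular $R$ is balanced if $t\neq1$. Thus $R\in\cC_N$ and $[w]\in N(\cC_N)$. Both maps preserve inclusions.
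\end{proof}

Together with Proposition \ref{PropTypes}(a), this gives our first classification.

\begin{corollary}\label{CorPositioner}
The map $\cC\mapsto(\cC_\loc,N(\cC))$ is a bijection from the categories of linear relations containing the pair positioner onto the pairs $(\cL,N)$, where $\cL$ is one of $P$, $P_H$, $U_K$, $L_K$ and $N$ is a $\Sigma(\cL)$-invariant normal subgroup of $\Z_2^{*V}$.
\end{corollary}

\begin{example}
\begin{itemize}
\item[(a)] If $\F$ is countable, then so is $V$, and the case $\cL=P$ is \cite[Theorem 3.7]{RW14}.
\item[(b)] The categories of type $(L_\F,1)$ are exactly those closed under passing to subspaces. Indeed, $\cC_N$ has this property, and conversely $Q_1$ and all doubles are subspaces of noncrossing pair partitions. The definition in \cite{FM}, for the generating object $\F_q$, asks in addition for the relations $x\to\lambda x$, $\lambda\neq0$. These categories therefore correspond to the $\operatorname{End}(V)$-invariant normal subgroups of the free product of copies of $\Z_2$ indexed by the subspaces of $V$ of dimension at most one.
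\end{itemize}
\end{example}

As for partitions \cite{RW15}, varieties of groups show that these lattices are large.

\begin{corollary}
There are at least continuum many categories of every type.
\end{corollary}
\begin{proof}
The elements of even length in $\Z_2^{*V}$ form a free group of infinite rank. Let $E$ be its intersection with $N(\cM_\tau)$. It is nontrivial, since $\cM_\tau$ contains $\sigma_t^{-1}(abcabc)$ if $t\neq\infty$, and the relation $x_1-x_2+x_3-x_4=0$ if $t=\infty$. Being normal, $E$ is again free of infinite rank.

Substitutions respect the cancellation of subwords $vv$, and they act on $E$ by endomorphisms. For $t\neq1$ this holds because $\sigma_t^{\pm1}$ and the heights respect the concatenation of balanced words, see \eqref{EqHolonomy}. So every verbal subgroup of $E$ is admissible. These correspond to the varieties of groups, of which there are continuum many \cite{Ol}.
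\end{proof}

\section{Circuits and exceptional categories}\label{SectCircuits}

In this section and the next, $\cC$ is a unital category containing the four block.

A \emph{circuit} of a unital relation $R$ is a nonzero vector of $D(R)$ with minimal support. Its \emph{size} is the cardinality of the support, which is at least two. The circuits span $D(R)$, and a vector of $D(R)$ supported inside a circuit is a multiple of it.

We colour the gaps of a relation of even length alternately black and white, in either of the two ways. A \emph{pattern} is a cyclic sequence of black and white \emph{sites}, not necessarily alternating, together with a space of vectors with sum zero on these sites. Padding it with null sites until the colours alternate gives a unital relation. Tripling and contraction insert and delete two consecutive null gaps, so membership of this relation in $\cC$ does not depend on the padding. If it is a member, we say that the pattern \emph{belongs to} $\cC$. This property is invariant under rotation, reflection and exchange of the colours. The monochrome patterns of $\cC$ are the spaces $D(S)$ with $S\in\cC_\loc$.

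\begin{lemma}\label{LemOps}
The patterns of $\cC$ are closed under the following operations.
\begin{itemize}
\item[(a)] \emph{Restriction:} keep a subset of the sites and the vectors supported on it.
\item[(b)] \emph{Fusion:} replace two neighbouring sites of equal colour by one, adding their entries.
\item[(c)] \emph{Gluing:} from spaces $D$ and $D'$ on sequences of sites $XY$ and $\bar YX'$, form the space $\{(d|_X,d'|_{X'})\mid d\in D,\ d'\in D',\ d+d'=0\text{ on }Y\}$ on $XX'$. For empty $Y$, this is the direct sum.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from (C). For (c), pad $Y$ and $\bar Y$ symmetrically, with a null gap at either end, and compose the two relations along the points between these ends. As both relations are unital, two vectors can be matched on these points, after adding a constant, exactly if their differences on $Y$ are opposite.
\end{proof}

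A \emph{decomposition} of $R$ is a partition $q$ of its gaps such that $D(R)$ is a sum of spaces supported on the blocks of $q$. For any partition $q$ of the gaps, let $D_q$ be the space of vectors with sum zero on each block.

\begin{lemma}\label{LemDec}
Decompositions of $R$ and $R'$ yield one of $R\otimes R'$, by uniting the blocks of the two gaps $0$ and replacing these gaps by the two new ones. A decomposition of $R$ yields one of its contraction at $i$, by removing $i$ and uniting the blocks of $i-1$ and $i+1$. In both cases, two new blocks cross only if they stem from crossing old blocks. The property $D(R)=D_q$ is preserved.
\end{lemma}
\begin{proof}
All assertions except the one on crossings are immediate from (T) and (C). Let $B$ be a block other than the united ones. If it crosses neither of them, then each lies in a single arc of the complement of $B$. It is the same arc, namely the one where they are joined.
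\end{proof}

\begin{definition}
The eight \emph{exceptional categories} consist of the unital relations with $D(R)=D_q$, subject to one of the following conditions.
\begin{itemize}
\item[(a)] The length is either arbitrary or even, and $q$ is either arbitrary or noncrossing.
\item[(b)] The length is even and the blocks of $q$ are monochrome. Crossings are allowed never, only between blocks of equal colour, only between blocks of different colours, or always.
\end{itemize}
\end{definition}

By Lemma \ref{LemDec} these are categories. They are pairwise distinct and contain the four block.

\begin{proposition}\label{PropExceptional}
The category $\cC$ is exceptional if and only if all circuits of its members have size two.
\end{proposition}
\begin{proof}
All circuits of $R$ have size two if and only if $D(R)=D_q$ for some $q$. Assume this for all $R\in\cC$. The pattern with a single monochrome block is a tensor power of the pair, so it belongs to $\cC$. Direct sums and rotations then give all noncrossing patterns with monochrome blocks. If two blocks cross in some member of $\cC$, restriction gives two crossing blocks of size two. Gluing this pattern to two neighbouring sites of the appropriate colours exchanges them.

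Suppose that the double singleton is not in $\cC$. Then all lengths are even. All blocks are monochrome, since otherwise a restriction to two sites would give the double singleton. If neighbours of different colours can be exchanged, we obtain all interlacings of a black and a white pattern of $\cC$. If neighbours of equal colour can be exchanged, we obtain all monochrome $D_q$. We then obtain all $D_q$ in which only blocks of equal colour cross, because the connected components under crossing are monochrome and form a noncrossing partition. So $\cC$ is one of the categories in (b).

If the double singleton is in $\cC$, gluing it changes the colour of a site. Hence the members of even length are given by all noncrossing $q$ or by all $q$. If $\cC$ has a member of odd length, it contains the singleton, and $R\in\cC$ if and only if the tensor product of $R$ with a singleton is in $\cC$. So $\cC$ is one of the categories in (a).
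\end{proof}

\begin{proposition}\label{PropDichotomy}
Suppose that $\cC$ is not exceptional and contains no $Q_t$ with $t\in\F^\times$. Then all members of $\cC$ are split, and $\cC_\loc=U_K$ for some $K$.
\end{proposition}
\begin{proof}
Consider a pattern of $\cC$ spanned by one vector $(c_1,\dots,c_r)$, with $r\geq3$ and all entries nonzero. Such patterns exist by restriction to a circuit. (If the length is odd, then $NC\subset\cC$, and we first apply $a\to aa$.) Suppose that the first two sites have different colours. Gluing the pattern to its reflection along all other sites gives $(c_1,c_2,-c_2,-c_1)$. By \eqref{EqQ}, this is a positioner $Q_t$ with $t\in\F^\times$, contrary to the assumption. So all these patterns are monochrome.

In particular no site can be recoloured, so the double singleton is not in $\cC$. Hence all lengths are even, and the circuits of size two are monochrome as well. Thus all members are split.

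It remains to show that $abab\in\cC_\loc$. If $c_i+c_{i+1}=0$ for all $i$, then $r$ is even. Fusion reduces the pattern to $(1,-1,1,-1)$, which spans $D(abab)$. Otherwise we may assume $c_1+c_2\neq0$ and fuse the remaining sites. This gives a relation $abc$ in $\cC_\loc$ in which any two letters are free and determine the third. All orders of its three points are obtained by rotation and reflection. Since $NC\subset\cC_\loc$, we can form the usual crossover of planar circuits (compare \cite{Mc}):
\[ab\to aab\to ac\to acc\to bc\to bbc\to ba.\qedhere\]
\end{proof}

\section{Tree relations and the classification}\label{SectTrees}

Let $w$ be a generic labelling of a unital relation $R$. The elements $v_i=[w_1\dots w_i]$ form a walk in the Cayley tree of $\Z_2^{*V}$, which does not depend on $w$ up to isomorphism. We say that the gap $i$ \emph{lies at} the vertex $v_i$.

Being equal or lying in the support of a common circuit is an equivalence relation on the gaps. This is the usual connectivity relation of a matroid \cite[Section 4.1]{Ox}. Its classes form the finest decomposition of $R$. The classes other than the null gaps are the \emph{components} of $R$.

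\begin{definition}
We call $R$ a \emph{tree relation} if its walk is closed and every component lies at a single vertex. Its \emph{width} is the largest distance between the vertices of two crossing components, and zero if no components cross. For $0\leq m\leq\infty$, let $\cT_{K,m}$ be the set of tree relations in $U_K$ of width at most $m$.
\end{definition}

Following \cite{RW16}, let $\pi_k=s\bar ss\bar s$ with $s=a_1\dots a_k$. Its walk runs along a path of length $k$. It has one component at each inner vertex, and these cross pairwise. So $\pi_{m+2}$ has width $m$.

\begin{lemma}\label{LemTreeCat}
The sets $\cT_{K,m}$ are pairwise distinct categories. The local category of $\cT_{K,m}$ is $U_K$, and $\cT_{K,m}$ contains no positioner.
\end{lemma}
\begin{proof}
A relation with a closed walk is a tree relation of width at most $m$ if and only if it has a decomposition whose blocks lie at single vertices, with crossing blocks at distance at most $m$. Merging replaces $w$ by its image under a linear map. This induces a map of the Cayley tree which does not increase distances. Afterwards, the blocks united in Lemma \ref{LemDec} lie at the same vertex, as they do for a tensor product. So $\cT_{K,m}$ is a category.

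Doubles of unital relations are tree relations of width zero. Hence the local category is $U_K$, while the partitions $\pi_k$ detect $m$. By \eqref{EqQ}, every positioner has a circuit meeting two different vertices.
\end{proof}

We record some properties of a tree relation $R$. Every $x\in R$ is a function on the edges of the finite tree traced by the walk. Let $R_v$ consist of those $x\in R$ for which $dx$ is supported on the gaps at $v$. Then $R=\sum_vR_v$. A closed walk which leaves a vertex by some edge returns by the same edge. So an element of $R_v$ takes only one value on the edges at any vertex $u\neq v$. Distinct edges at $v$ have distinct generic labels, and therefore
\begin{equation}\label{EqBranch}
\text{$R_v$ is constant on each branch at $v$ and separates these branches.}
\end{equation}
Here a branch at $v$ consists of an edge at $v$ and all edges behind it.

\begin{proposition}\label{PropTree}
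Suppose that all members of $\cC$ are split, that $\cC_\loc=U_K$, and that $Q_\infty\notin\cC$. Then $\cC\subset\cT_{K,\infty}$.
\end{proposition}
\begin{proof}
Let $R\in\cC$ have generic labelling $w$ with heights $h_0,\dots,h_n$. Write $i\sim j$ if $i$ and $j$ have the same parity and $h_i=h_j$.

\emph{Step 1: the gaps in the support of a circuit $c$ are equivalent.} Say that $c$ is black, and suppose that $i<j$ are consecutive gaps of its support with $h_i\neq h_j$. By \eqref{EqHeight}, some white circuit $c'$ has nonzero sum between $i$ and $j$. Since $R$ is split, restriction to the two supports leaves $\F c\oplus\F c'$. Fuse the white sites between $i$ and $j$. Let $X$ consist of $i$, the fused site and $j$, and let $Y$ be the rest. Then $Y$ contains a white site, because $c'$ has sum zero.

If $Y$ contains no black site, fusing $Y$ gives the pattern which exchanges neighbours of different colours. By \eqref{EqQ}, we then obtain $Q_\infty$ from the direct sum of $D(abab)$ in one colour and $D(ab)$ in the other. If $Y$ contains a black site, we glue the pattern to its reflection along $Y$. The result is
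\[(-s\delta,\epsilon,\delta,-\delta,-\epsilon,s\delta),\qquad s=-c_i/c_j,\]
which is the pattern of $abyy\to y'y'ab$ with $y'=a+s(y-b)$. Merging $a$ and $b$ shows that $s\in K^\times$, and Remark \ref{RemScale} turns $y'$ into $a+y-b$. In both cases $Q_\infty\in\cC$, a contradiction.

\emph{Step 2: if $i\sim j$ with $0\leq i\leq j\leq n$, then $v_i=v_j$.} We use induction on $j-i$, for all $R\in\cC$ simultaneously. If $w_{i+1}\dots w_j$ has two equal neighbouring letters, we contract them. The labelling stays generic and the remaining heights do not change, so the induction hypothesis applies.

Suppose instead that this subword is reduced and nonempty. Choose $i\leq i'<j'\leq j$ with $i'\sim j'$ and $j'-i'$ minimal. The gap $i'+1$ is not null, so it lies in the support of a circuit. By Step 1 and minimality, this support contains no other gap between $i'$ and $j'$. Now \eqref{EqHeight} contradicts $h_{i'}=h_{j'}$.

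\emph{Step 3.} As $R$ is balanced, we have $0\sim n$. So $R$ is a tree relation by the first two steps. Each $R_v$ is in $\cC$ by merging, and it has a monochrome pattern. Hence $R_v\in U_K$. If $K$ is a field, it follows that $R=\sum R_v\in U_K$. If $K=\F_1$, then \eqref{EqBranch} shows that $R_v$ is the partition into the branches at $v$. The indicator functions of all branches span the functions on the edges, so $R$ is a partition.
\end{proof}

We now show that the width is the only further invariant.

\begin{lemma}\label{LemExtract}
Let $\cC\subset\cT_{K,\infty}$ and $\cC_\loc=U_K$. If some $R\in\cC$ has width $m$, then $\pi_{m+2}\in\cC$.
\end{lemma}
\begin{proof}
As $\pi_2$ is a rotation of $aabbaabb$, we may assume $m\geq1$. There are circuits with crossing supports at vertices $v$ and $v'$ of distance $m$. Write them as $dx$ and $dx'$, where $x\in R_v$ and $x'\in R_{v'}$ vanish on the path $a=a_1\dots a_m$ from $v$ to $v'$. Next to each gap in the support of $dx$, the walk traverses an edge at $v$ on which $x\neq0$, and likewise for $x'$. So the walk visits, in this cyclic order, the far ends of edges $b,c,b',c'$, where $b,b'$ are edges at $v$ on which $x\neq0$, and $c,c'$ are edges at $v'$ on which $x'\neq0$.

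Merge at all gaps at $v$ or $v'$ outside the two supports. What remains is spanned by $x$, $x'$ and the $R_u$ with $u\neq v,v'$. Next, contract backtracking steps of the original walk until it is geodesic between the four visits. These contractions only forget coordinates, and they leave
\[bb\,a\,cc\,\bar a\,b'b'\,a\,c'c'\,\bar a,\]
where each letter is named after its edge. By \eqref{EqBranch}, the letters $b,a_1,\dots,a_m,c$ are free, and
\[b'=a_1+s(b-a_1),\qquad c'=a_m+s'(c-a_m)\]
for some $s,s'\neq0$. This relation is in $\cC\subset U_K$, so $s,s'\in K^\times$. By Remark \ref{RemScale} we can replace $b'$ by $b$ and $c'$ by $c$, which gives a rotation of $\pi_{m+2}$.
\end{proof}

\begin{lemma}\label{LemGenerate}
For finite $m$, the category $\cT_{K,m}$ is generated by $\pi_{m+2}$ and the doubles of the members of $U_K$.
\end{lemma}
\begin{proof}
Let $\cD\subset\cT_{K,m}$ be the generated category. It contains $\pi_k$ for all $k\leq m+2$, by contraction. Rotating these, we obtain $s\to s\bar ss$ and $s\bar s\,zz\to zz\,s\bar s$ for words $s$ of at most $m+1$ free letters.

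\emph{We claim that a pair can be moved past any closed walk which stays within distance $m+1$ of its starting point.} It suffices to show that $u\,zz\to zz\,u$ is in $\cD$ for each noncrossing pair partition $u$ of nesting depth at most $m+1$. Read $u$ from the left, keeping the part already read in the form $s_1\bar s_1\dots s_p\bar s_p\,s$, where $s$ lists the open letters. When the next letter closes the last letter of $s$, apply $s\to s\bar ss$ and contract the final letter with the closing one. This constructs a relation $u\to s_1\bar s_1\dots s_p\bar s_p$ in $\cD$ in which every letter occurs in both rows. Apply it, move $zz$ past the factors $s_i\bar s_i$, and apply its involution. This proves the claim.

We show by induction on the length that every $R\in\cT_{K,m}$ is in $\cD$. If $R$ has no components, it is empty or a single block of even size. Otherwise number the gaps by $0,\dots,n-1$ and choose a component $A$ such that the interval $[i,j]$ from its first to its last gap is as short as possible. Let $v$ be its vertex. Any other component meeting $[i,j]$ has a gap outside this interval, so it crosses $A$ and lies within distance $m$ of $v$. The walk turns back at null gaps. Hence it stays within distance $m+1$ of $v$ between $i$ and $j$.

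Next, the gap $i+1$ is null. To see this, choose $x\in R$ with $dx$ supported on $A$, $x_i=0$ and $x_{i+1}\neq0$. Then $x$ vanishes outside the points $i+1,\dots,j$. By \eqref{EqBranch}, it is nonzero on all edges at $v_{i+1}$. So all gaps at $v_{i+1}$ lie strictly between $i$ and $j$, and by the choice of $A$ there is no component at this vertex.

Thus the points $i+1,i+2$ carry a pair $ff$. Let $R^-$ be obtained by deleting it. Then $R^-\in\cD$ by induction. Let $J$ be the set of all other points adjacent to a gap of $A$. Suppose that some $x\in R$ vanishes on $J$ but not at $i+1$. The part of $dx$ on $A$ is then a nonzero vector of $D(R)$ supported on $\{i,i+2\}$. So $f$ is a free letter, and $R$ arises from $R^-$ by inserting a pair partition.

Otherwise $f$ is a function of the letters $z_1,\dots,z_r$ at the points of $J$. The relation $z_1\dots z_r\to f$ is a projection of $R$, so it lies in $U_K$. In $R^-$, triple each $z_l$ to create a pair at the adjacent gap of $A$, and move this pair to the gap $i$, using the claim. Applying the double of $z_1\dots z_r\to f$ now gives $R$.
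\end{proof}

We can now prove the main result.

\begin{theorem}\label{ThMain}
Let $\F$ be any field. The following is a complete list, without repetitions, of the categories of unital linear relations over $\F$ which contain the four block. Here $K$ runs through $\F_1$ and the subfields of $\F$.
\begin{itemize}
\item[(i)] The eight exceptional categories.
\item[(ii)] The categories $\cT_{K,m}$ for $0\leq m\leq\infty$.
\item[(iii)] The group-theoretical categories $\cC_N$ of type $\tau=(U_K,t)$, where $t=1$, or $t=\infty$, or $t$ represents an element of order two in $\F^\times/K^\times$, and where $N$ is a $\tau$-admissible normal subgroup of $\Z_2^{*V}$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\cC$ be neither exceptional nor group-theoretical. By Proposition \ref{PropTypes}(b), it contains no $Q_t$ with $t\in\F^\times$. By Proposition \ref{PropDichotomy}, its members are split and $\cC_\loc=U_K$. So $Q_\infty\notin\cC$ by Proposition \ref{PropTypes}(c), and $\cC\subset\cT_{K,\infty}$ by Proposition \ref{PropTree}. If $m$ is the supremum of the widths occurring in $\cC$, then Lemmas \ref{LemExtract} and \ref{LemGenerate} give $\cC=\cT_{K,m}$.

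The group-theoretical categories are listed without repetitions by Theorem \ref{ThGroups} and the uniqueness of the type. By Lemma \ref{LemTreeCat}, the categories in (ii) differ from them and from each other. Finally, all categories in (ii) and (iii) contain $aabbaabb$, which has a circuit of size four, so they are not exceptional.
\end{proof}

\begin{example}
\begin{itemize}
\item[(a)] The categories of partitions in the list are the three exceptional categories with noncrossing $q$, the series $\cT_{\F_1,m}$ found in \cite{RW16}, and the categories of type $(P,1)$ found in \cite{RW14}.
\item[(b)] Over $\F_q$, there is at most one twisted type for each $K$. It exists if and only if $q$ is odd and either $K=\F_1$ or $[\F_q:K]$ is even. So there are two series and four families over $\F_2$, and two series and five families over $\F_p$ for an odd prime $p$.
\end{itemize}
\end{example}

\section{Consequences for quantum groups}

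Let $\F=\F_q$ and $V_n=\F_q^n$. For a relation $R$ with $k$ upper and $l$ lower points, let $T_R:\C[V_n]^{\otimes k}\to\C[V_n]^{\otimes l}$ be the linear map whose matrix is the indicator function of $R\otimes_\F V_n$. As in \cite{Kn}, we have
\[T_{R\otimes S}=T_R\otimes T_S,\qquad T_{R^*}=T_R^*,\qquad T_ST_R=q^{n\kappa}T_{SR},\]
where $\kappa=\dim\{y\mid(0,y)\in R,\ (y,0)\in S\}$. By Tannaka-Krein duality \cite{Wo}, the maps $T_R$ with $R$ in a category $\cC$ therefore span the intertwiner spaces of a unique compact matrix quantum group $G_n(\cC)\subset O_{q^n}^+$.

\begin{corollary}
The categories of Theorem \ref{ThMain} give pairwise different sequences of quantum groups
\[AGL_n(\F_q)\subset G_n(\cC)\subset H_{q^n}^+.\]
The same holds for the categories of Corollary \ref{CorPositioner}, with $GL_n(\F_q)$ on the left. If $\cC\not\subset P$, then $G_n(\cC)$ is not easy for large $n$.
\end{corollary}
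\begin{proof}
The set $R\otimes_\F V_n$ is invariant under $GL_n(\F_q)$, and also under translations if $R$ is unital. The four block defines the free hyperoctahedral quantum group $H_{q^n}^+$. This gives the inclusions.

If $n\geq k+l$, then each $R$ has a generic labelling with letters in $V_n$, and the entry of $T_S$ at this labelling is nonzero exactly if $R\subset S$. Hence the maps $T_R$ with given $k$ and $l$ are linearly independent, and the sequence $(G_n(\cC))_n$ determines $\cC$. For the same reason, $T_R$ is not in the span of the maps given by partitions if $R\notin P$.
\end{proof}

\end{document}
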